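# Almost every box is standard: a sharp quasi-box theorem for Teichmüller space and hierarchically hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Masur and Rafi proved that a quasi-Lipschitz map from a large box in $\mathbb R^n$ to Teichmüller space or a mapping class group sends *some* large sub-box near a standard flat, with relative error $\varepsilon$. We prove this for almost all sub-boxes at almost all scales. The exceptional dyadic cubes satisfy a Carleson packing condition with constant $O(\varepsilon^{-n})$. The exponent is optimal and does not depend on the surface. The theorem holds in every hierarchically hyperbolic space. For the proof we construct, on every such space, a quasi-isometric metric in which medians lie between points up to a bounded additive error.

## 1. Introduction

Let $(X,d)$ be a hierarchically hyperbolic space (HHS). The main examples are the mapping class group of a finite-type surface $\Sigma$, and its Teichmüller space with the Teichmüller or Weil–Petersson metric. A *standard box* in $X$ is a product of hierarchy paths in pairwise orthogonal domains (§2). In the main examples it is a standard flat in the sense of [EMR].

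A map $f$ is *$K$-quasi-Lipschitz* if $d(f(p),f(q))\le K|p-q|+K$. Cubes in $\mathbb R^n$ are axis-parallel, with side $\ell(Q)$ and volume $|Q|$. For a cube $Q$ in the domain of $f$, put
$$h(Q)=\inf\{r: f(Q)\text{ lies in the $r$-neighbourhood of a standard box}\}.$$
Call $Q$ *$\varepsilon$-bad* if $h(Q)>\varepsilon\,\ell(Q)$.

### Previous results

The main theorem of Eskin–Masur–Rafi [EMR, Theorem A] concerns the three main examples. It says that for all $n,K,R_0,\varepsilon$ there is $R_1$ such that every $K$-quasi-Lipschitz map from a cube of side at least $R_1$ has one subcube of side at least $R_0$ that is not $\varepsilon$-bad. Their proof bounds $\log(R_1/R_0)$ by a power of $1/\varepsilon$ whose exponent has order $n6^{\xi}$, where $\xi$ is the complexity of $\Sigma$.

Behrstock–Hagen–Sisto [BHS1, Theorem H] extended the statement to every HHS. Their proof uses asymptotic cones and gives no bound on $R_1$. To my knowledge these are the strongest previous results for arbitrary quasi-Lipschitz maps.

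More is known under additional hypotheses: for top-dimensional quasi-isometric embeddings [BHS3], and for coarse embeddings of products of trees [HS]. For general metric targets, Azzam–Schul [AS] proved a packing condition for cubes on which the pulled-back metric is far from a seminorm. That result does not locate the image in the target.

### New results

Let $B=[0,R]^n$ with $R\ge1$, and let $f:B\to X$ be $K$-quasi-Lipschitz. Let $\mathcal N(r)$ be the largest size of a family of subcubes of $B$ that have equal side lengths, disjoint interiors, and $h(Q)>r$.

**Theorem 1.** There is $C$, depending only on $n$, $K$ and the HHS constants of $X$, such that
$$\int_C^\infty r^{n-1}\,\mathcal N(r)\,dr\le C R^n .$$

**Corollary 2.** There is $C$, with the same dependence, such that the following hold for all $\varepsilon,\theta\in(0,1)$ and $R_0\ge1$.

1. The $\varepsilon$-bad dyadic subcubes of $B$ of side at least $C/\varepsilon$ satisfy
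$$\sum_Q|Q|\le C\,\varepsilon^{-n}\,|B|.$$
2. If $R\ge R_0\exp\big(C/(\theta\varepsilon^n)\big)$, then in some generation of dyadic cubes of side at least $R_0$, the proportion of $\varepsilon$-bad cubes is at most $\theta$.

Thus, above the scale $C/\varepsilon$, an average point lies in only $O(\varepsilon^{-n})$ bad dyadic cubes, however large $R$ is. In particular, the theorems of [EMR] and [BHS1] hold with $R_1=R_0\exp(C\varepsilon^{-n})$.

Say that $X$ *branches* if there is a coarsely Lipschitz map from the 3-regular tree to $X$ whose projection to the top-level hyperbolic space is a quasi-isometric embedding. The three main examples branch when $\Sigma$ is connected and $3g-3+p\ge1$. Indeed, pseudo-Anosov classes are loxodromic on the curve graph [MM], so one can use an orbit of a Schottky subgroup.

**Theorem 3 (sharpness).** Suppose that $X$ branches, and fix $n$. There are $K,c>0$ such that the following hold for $0<\varepsilon<c$, $0<\theta\le\frac12$ and $R_0\ge1/\varepsilon$.

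1. For $R=2^{\lfloor c/(\theta\varepsilon^n)\rfloor}R_0$, there is a $K$-quasi-Lipschitz $f:B\to X$ such that in every dyadic generation of side at least $R_0$, the proportion of $\varepsilon$-bad cubes exceeds $\theta$.
2. For $R=2^{\lfloor c/\varepsilon\rfloor}R_0$, there is a $K$-quasi-Lipschitz $f:B\to X$ such that every subcube of side at least $R_0$ is $\varepsilon$-bad.

So both parts of Corollary 2 are optimal, up to the value of $C$, in every dimension. If one asks only for a single good cube, the optimal $\log(R_1/R_0)$ has order $1/\varepsilon$ when $n=1$. For $n\ge2$ it lies between $c/\varepsilon$ and $C/\varepsilon^n$, and I do not determine it.

The proof of Theorem 1 uses the following result, in which $\mu$ is the coarse median.

**Theorem 4.** Every HHS $X$ has a metric $D$ such that the identity $(X,d)\to(X,D)$ is a quasi-isometry and
$$D(x,m)+D(m,y)\le D(x,y)+C\qquad\text{whenever } m=\mu(x,y,z).$$
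All constants depend only on the HHS constants.

For the main examples and for colourable groups, such a metric comes from the Bestvina–Bromberg–Fujiwara embedding [BBF, EMR, HP]. Theorem 4 needs no colouring.

### Method and credit

We cut each line into pieces that are regular up to an error $t$, and bound the number of cuts simultaneously for all $t$ (§5). We then show that if most lines through each point of an enlarged cube are regular, the cube is standard up to error $O(t)$ (§6). The loss is linear in $t$, and only one point of each line is prescribed. These two features give the exponent $n$.

Telescoping over scales and averaging over lines are standard in quantitative differentiation [EFW, CKN, AS]. The functional in Lemma 5.1 is a form of truncated variation [Ło]. Passing to a domain whose progress dominates that of its subdomains follows [EMR, §5] and [BHS1, §13]. Building a metric from families of walls that can be glued follows Petyt–Zalloum [PZ], who, like [HHP], obtain metrics of $\ell^\infty$ type on an HHS. Lemma 3.2 is a variant of the passing-up lemmas of [BHS2, Du].

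## 2. Background

An HHS has a set of *domains*, partially ordered by nesting $\sqsubseteq$, with maximum $S$. We write $\sqsubset$ for proper nesting. Two distinct domains are nested, orthogonal ($\perp$) or transverse ($\pitchfork$), and these cases exclude each other. No domain is orthogonal to itself, and $V\sqsubseteq W\perp U$ implies $V\perp U$.

Each domain $U$ has a geodesic space $\mathcal CU$ and a projection $X\to\mathcal CU$, written $x\mapsto x_U$. We write $d_U(x,y)$ for the distance from $x_U$ to $y_U$, and $[x,y]_U$ for a chosen geodesic between them.

Say that $V$ *cuts* $U$ if $V\sqsubset U$ or $V\pitchfork U$. In that case there is a point $\rho^V_U\in\mathcal CU$. For any $U$ and $V$, exactly one of the following holds: $U\sqsubseteq V$, $U\perp V$, or $V$ cuts $U$.

We use the following facts from [BHS2, Definition 1.1, Lemma 2.2, Theorems 4.4, 4.5 and 7.3, and §5]. Product regions are also summarised in [HS, §2.2]. The constants $E,\chi\ge1$ depend only on the HHS constants.

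**(H1)** Each $\mathcal CU$ is $E$-hyperbolic, and each projection is $(E,E)$-coarsely Lipschitz. A set of domains with no transverse pair, which we call a *frame*, has at most $\chi$ elements.

**(H2)** If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$. If also $Y\sqsubset U$ and $Y\sqsubset V$, then $d_U(\rho^Y_U,\rho^V_U)\le E$.

**(H3)** If $V$ cuts $U$ and $d_V(x,y)>E$, then $\rho^V_U$ is within $E$ of $[x,y]_U$.

**(H4) Large links.** Given $W,x,y$, there are at most $E(d_W(x,y)+1)$ domains properly nested in $W$ such that every $U\sqsubset W$ with $d_U(x,y)\ge E$ is nested in one of them.

**(H5) Distance formula.** For $T\ge E$, the distance $d(x,y)$ agrees with $\sum_U[d_U(x,y)]_T$ up to multiplicative and additive constants depending on $T$. Here $[a]_T=a$ if $a\ge T$, and $[a]_T=0$ otherwise.

**(H6) Paths and medians.** Any two points are joined by a *hierarchy path*. This is a discrete uniform quasigeodesic whose projections are uniform unparametrised quasigeodesics with steps at most $E$. The projection of a subpath from $u$ to $v$ is within Hausdorff distance $E$ of $[u,v]_U$. For all $x,y,z$ there is a point $\mu(x,y,z)$ whose projection to each $\mathcal CU$ is within $E$ of $[x,y]_U$, $[y,z]_U$ and $[x,z]_U$.

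**(H7) Product regions.** Given pairwise orthogonal $W_1,\dots,W_k$ and points $x_0,\dots,x_k$, there is a point $P_{W_1,\dots,W_k}(x_0;x_1,\dots,x_k)$ whose projection to $\mathcal CU$ is within $E$ of

- $(x_i)_U$, if $U\sqsubseteq W_i$;
- $\rho^{W_i}_U$, if $W_i$ cuts $U$;
- $(x_0)_U$, if $U$ is orthogonal to every $W_i$.

The *level* of $W$ is the largest size of a nested chain with top element $W$. It lies in $\{1,\dots,\chi\}$.

A **standard box** is a set
$$\{P_{W_1,\dots,W_k}(x_0;u_1,\dots,u_k):u_i\in\omega_i\}.$$
Here the $W_i$ are pairwise orthogonal with $\operatorname{diam}\mathcal CW_i>E$. Each $\omega_i$ is a hierarchy path whose projection to $\mathcal CU$ has diameter at most $4E$ unless $U\sqsubseteq W_i$. For $k=0$ the box is a point.

In the main examples, disconnected subsurfaces have bounded curve graphs, so the $W_i$ are disjoint connected subsurfaces. Up to bounded distance, the box is then a standard flat of [EMR] for the multicurve $\bigcup\partial W_i$, with constant paths in the remaining factors.

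**Notation.** Uniform constants depend only on the HHS constants and, from §5 on, on $n$ and $K$. With such constants, we write

- $a\lesssim b$ for $a\le Cb$;
- $a\preceq b$ for $a\le Cb+C'$;
- $a\asymp b$ for $a\preceq b\preceq a$;
- $a\approx b$ for $|a-b|\le C$.

Gromov products in $\mathcal CU$ are written $\langle\cdot|\cdot\rangle$.

## 3. Proof of Theorem 4

Fix $L$ sufficiently large in terms of $E$. A *wall* $w$ consists of a domain $U$, a geodesic $[a,b]\subset\mathcal CU$, and a number $r\in[0,d_U(a,b)-L]$. Put $\varphi_w=\langle\,\cdot\,|b\rangle_a$ and
$$w^-=\{x\in X:\varphi_w(x_U)\le r\},\qquad w^+=\{x\in X:\varphi_w(x_U)\ge r+L\}.$$
The function $\varphi_w$ is 1-Lipschitz. By hyperbolicity, its values along any geodesic stay within $O(E)$ of the interval spanned by its values at the endpoints. Reversing $[a,b]$ gives a wall with the two sides exchanged.

The wall *separates $x$ from $y$* if $x\in w^-$ and $y\in w^+$. In that case a hierarchy path from $x$ to $y$ contains a point outside $w^-\cup w^+$. Write $w<w'$ if $w^+\cup w'^-=X$. This is a strict partial order on the walls separating $x$ from $y$.

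A family of such walls is *admissible* if any two members are comparable or have orthogonal domains. Antichains in an admissible family have size at most $\chi$. Let $\Delta(x,y)$ be the supremum of the sizes of admissible families separating $x$ from $y$. It is symmetric in $x$ and $y$.

Say that $U$ *splits* $ab|cd$ if $[a,b]_U$ and $[c,d]_U$ are more than $L/2$ apart. If $a,b\in w^-$ and $c,d\in w^+$, then the domain of $w$ splits $ab|cd$.

**Lemma 3.1.** If $W$ splits $ab|cd$ and $W'$ splits $ac|bd$, then $W\perp W'$.

*Proof.* In a thin quadrilateral some pair of opposite sides is $O(E)$-close, so $W\ne W'$. Suppose that $W'$ cuts $W$. Both $d_{W'}(a,b)$ and $d_{W'}(c,d)$ exceed $E$. By (H3), $\rho^{W'}_W$ is within $E$ of both $[a,b]_W$ and $[c,d]_W$, a contradiction. By symmetry, $W$ does not cut $W'$. ∎

**Lemma 3.2.** There is a uniform $p$ with the following property. Every chain of $p$ walls separating $x$ from $y$ contains walls $w_1<w_2<w_3<w_4$ for which there is a domain $W$ such that

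- the domains of all four walls are nested in $W$, and
- $W$ splits $ab|cd$ whenever $a,b\in w_3^-\cap w_4^-$ and $c,d\in w_3^+\cap w_4^+$.

*Proof.* By induction on $k$, we find a bound that works when all domains in the chain are nested in some $W$ of level at most $k$.

If four of the walls have domain $W$, take those. This settles $k=1$. Otherwise discard the at most three walls with domain $W$. Let $w_1<w_2$ be the lowest two that remain, and consider the points $\rho^U_W$ for the domains $U$ of the other remaining walls.

Suppose that two of these points, belonging to $w_3<w_4$, are more than $L$ apart. Let $a,b,c,d$ be as in the statement. By (H3), all four geodesics in $\mathcal CW$ from $\{a,b\}$ to $\{c,d\}$ pass within $E$ of both points. By tree approximation, $[a,b]_W$ and $[c,d]_W$ are at least $L-O(E)$ apart, as required.

Otherwise all these points lie within $L$ of one of them, say $\rho$. By (H3), $\rho$ is within $E$ of $[x,y]_W$. On a hierarchy path from $x$ to $y$, let $x'$ and $y'$ be the first and last points projecting within $2L$ of $\rho$. Either $x'=x$, or $[x,x']_W$ stays at distance at least $2L-2E$ from $\rho$.

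So (H3) gives $d_U(x,x')\le E$ for every $U$ under consideration. Likewise $d_U(y,y')\le E$. Hence $d_U(x',y')\ge L-2E$, while $d_W(x',y')\le4L$. By (H4), a proportion at least $1/(E(4L+1))$ of these walls have their domains nested in a single $W'\sqsubset W$. Apply the inductive hypothesis to them. ∎

**Lemma 3.3.** We have $\Delta(x,y)\le\Delta(x,z)+\Delta(z,y)+\chi$ and $\Delta\asymp d$.

*Proof.* Take an admissible family separating $x$ from $y$. The walls with $z\notin w^-\cup w^+$ form an antichain. Each other wall separates $x$ from $z$, or $z$ from $y$. This proves the inequality. Since $\Delta$ vanishes on consecutive points of a hierarchy path, it follows that $\Delta\preceq d$.

For the converse, consider each $U$ with $d_U(x,y)\ge4L$. Take the walls on $[x,y]_U$ with $r\in\{L,2L,\dots\}$ and $r\le d_U(x,y)-2L$. In total there are at least $\frac1{4L}\sum_U[d_U(x,y)]_{4L}$ walls, and those with the same domain form a chain.

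Let $w$ have domain $U$ and parameter $r$, and let $w'$ have a domain $V$ that cuts $U$. Suppose that $\varphi_w(\rho^V_U)\ge r+3L/2$. For $z\notin w^+$, the geodesic $[x,z]_U$ misses the $E$-ball about $\rho^V_U$. So $d_V(x,z)\le E$, and $z\in w'^-$. Thus $w<w'$. Symmetrically, $\varphi_w(\rho^V_U)\le r-L/2$ implies $w'<w$.

In the remaining case draw an arrow $w'\to w$. Then $\rho^V_U$ is more than $L/2$ from both $x_U$ and $y_U$.

We bound the number of arrows leaving $w'$. For each $U$ there are at most two. If $U\pitchfork U'$ are among our domains, then (H2) puts $\rho^{U'}_U$ within $E$ of $x_U$ or $y_U$. Therefore arrows from $w'$ go only to domains properly containing $V$. By the second part of (H2), no two of these target domains are transverse. So at most $2\chi$ arrows leave $w'$.

The resulting graph can therefore be properly coloured with $4\chi+1$ colours. Each colour class is admissible, so (H5) gives $d\preceq\Delta$. ∎

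**Lemma 3.4.** If $m_U$ is within $E$ of $[x,y]_U$ for all $U$, then $\Delta(x,m)+\Delta(m,y)\le\Delta(x,y)+O(1)$.

*Proof.* Take largest admissible families $\mathcal F$ separating $x$ from $m$ and $\mathcal F'$ separating $m$ from $y$. They are disjoint.

If $w<w_1$ in $\mathcal F$, then $y\in w^+$. Otherwise $x,y\in w_1^-$ and $m\in w_1^+$, contrary to the hypothesis on $m$. The symmetric statement holds for $\mathcal F'$. Delete the maximal elements of $\mathcal F$ and the minimal elements of $\mathcal F'$, at most $2\chi$ walls in all. Every remaining wall separates $x$ from $y$.

Call $(w,w')\in\mathcal F\times\mathcal F'$ a *conflict* if $w\not<w'$ and the two domains are not orthogonal. Suppose that there are $\chi^2p$ pairwise disjoint conflicts. By Dilworth's theorem, applied twice, there are $p$ of them whose first entries form a chain and whose second entries form a chain. Lemma 3.2, applied to the first entries, selects conflicts $(w_i,w_i')$, $1\le i\le4$, and a domain $W$.

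Write $\{1,2\}=\{i,j\}$ with $w_j'<w_i'$. Since $w_i\not<w_i'$, there is a point $z\notin w_i^+\cup w_i'^-$. Then $z\in w_3^-\cap w_4^-$ and $z\in w_j'^+$. So $W$ splits $xz|my$, and the domain of $w_j'$ splits $xm|zy$. By Lemma 3.1, the domain of $w_j'$ is orthogonal to $W$, and hence to the domain of $w_j$. This contradicts the fact that $(w_j,w_j')$ is a conflict.

Thus a maximal set of disjoint conflicts involves fewer than $2\chi^2p$ walls. Deleting them from $\mathcal F\cup\mathcal F'$ leaves an admissible family separating $x$ from $y$. ∎

Set $D(x,y)=\Delta(x,y)+\chi$ for $x\ne y$, and $D(x,x)=0$. Lemmas 3.3 and 3.4 prove Theorem 4. ∎

Write $(x|y)_z=\frac12\big(D(x,z)+D(y,z)-D(x,y)\big)$. Applying Theorem 4 to the three sides of a triangle gives
$$(x|y)_z\approx D\big(z,\mu(x,y,z)\big).\tag{3.1}$$

## 4. Factors and product regions

Call $g:X\to X$ a *coordinate map with free set $\mathcal U$* if, for all $x,y$,

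- $d_U(gx,x)=O(1)$ for $U\in\mathcal U$, and
- $d_U(gx,gy)=O(1)$ for $U\notin\mathcal U$.

A composition of boundedly many coordinate maps is a coordinate map. Its free set is the intersection of their free sets.

**Lemma 4.1.** For such $g$ and any sufficiently large fixed $T$,
$$D(gx,gy)\asymp\sum_{U\in\mathcal U}[d_U(x,y)]_T,\qquad D(x,y)-D(gx,gy)\asymp\sum_{U\notin\mathcal U}[d_U(x,y)]_T .$$

*Proof.* The first estimate follows from (H5), since bounded errors in the coordinates are absorbed by changing the threshold.

In each $\mathcal CU$, the point $gx$ is close to $x$ or to $gy$. So $\mu(x,gx,gy)$ is a bounded distance from $gx$, and
$$D(x,gy)\approx D(x,gx)+D(gx,gy).$$
The same holds with $x$ and $y$ exchanged. Put $m=\mu(x,y,gx)$ and $m'=\mu(x,y,gy)$. These two relations and (3.1) give
$$D(x,y)-D(gx,gy)\approx(y|gx)_x+(x|gy)_y\approx D(x,m)+D(y,m').$$
For $U\in\mathcal U$, both $d_U(x,m)$ and $d_U(y,m')$ are bounded. For $U\notin\mathcal U$, the points $m_U$ and $m'_U$ are close to each other and to $[x,y]_U$, so $d_U(x,m)+d_U(y,m')\approx d_U(x,y)$. Now apply (H5). ∎

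Fix $o\in X$. We use the following coordinate maps.

- The map $g_W(x)=P_W(o;x)$ has free set $\{U:U\sqsubseteq W\}$.
- The map $q_W(x)=P_W(x;x)$ has as its free set the domains not cut by $W$.
- For a frame $\alpha$, let $q_\alpha$ be the composition of the $q_W$, $W\in\alpha$, in some fixed order. Put $q_\emptyset=\mathrm{id}$.

Fix $T$ large enough for all these maps, and define
$$D_W(x,y)=D(g_Wx,g_Wy),\qquad D_W^-(x,y)=\sup_{V\sqsubset W}D_V(x,y),$$
$$e_W(x)=D(x,q_Wx),\qquad \kappa_\alpha(x,y)=\sum_{U\text{ cut by some }W\in\alpha}[d_U(x,y)]_T .$$
An empty supremum is $0$, and $\kappa_W$ means $\kappa_{\{W\}}$. The function $e_W$ measures distance to the product region of $W$. Both $D_W$ and $D_W^-$ are pseudometrics that are $\preceq D$, and $D_S\approx D$. We write $(x|y)^W_z$ for Gromov products in $D_W$.

By Lemma 4.1,
$$\kappa_\alpha(x,y)\asymp D(x,y)-D(q_\alpha x,q_\alpha y).\tag{4.1}$$
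The same lemma, with a change of threshold, gives a *comparison principle*. If $d_U(x,y)\le\sum_id_U(x_i,y_i)+O(1)$ for all $U\sqsubseteq W$, with boundedly many terms, then $D_W(x,y)\preceq\sum_iD_W(x_i,y_i)$.

**Lemma 4.2.**

(a) $(x|y)^W_z\approx D_W(z,\mu(x,y,z))\preceq(x|y)_z$.

(b) $D_W(x,y)\lesssim(d_W(x,y)+1)(D_W^-(x,y)+1)$.

(c) If $d_W(u,v)=O(1)$, and $d_U(u,v)\le d_U(x,y)+O(1)$ for all $U\sqsubset W$, then $D_W(u,v)\preceq D_W^-(x,y)$.

(d) If $V\pitchfork W$, then $D_W(x,y)\preceq\kappa_V(x,y)+D_W^-(x,y)$.

(e) $\kappa_W(x,y)\preceq e_W(x)+e_W(y)$.

(f) $e_W(z)\preceq(x|y)_z+e_W(x)+e_W(y)$.

(g) If $d_W(x,z)>E$ and $d_W(z,y)>E$, then $e_W(z)\preceq(x|y)_z$.

(h) $\min\{(x|w)^W_z,(w|y)^W_z\}\preceq(x|y)^W_z+D_W^-(z,w)$.

*Proof.* Let $m=\mu(x,y,z)$.

(a) The map $g_W$ commutes with $\mu$ up to bounded error, as one checks in each coordinate. Apply (3.1).

(b) In the sum $\sum_{U\sqsubseteq W}[d_U(x,y)]_T$, group the terms with $U\ne W$ using (H4).

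(c) Comparison gives $D^-_W(u,v)\preceq D^-_W(x,y)$. Apply (b).

(d) Since $V$ cuts $W$, part (c) gives $D_W(q_Vx,q_Vy)\preceq D_W^-(x,y)$. Expand $D_W(x,y)$ with a large threshold. The domains cut by $V$ contribute at most $\kappa_V(x,y)$. The others contribute $\preceq D_W(q_Vx,q_Vy)$.

(e) Use (4.1) and the triangle inequality.

(f) Suppose that $W$ cuts $U$. Since $m_U$ is close to $[x,y]_U$,
$$d_U(z,\rho^W_U)\le d_U(z,m)+d_U(x,\rho^W_U)+d_U(y,\rho^W_U)+O(1).$$
For all other $U$, the distance $d_U(z,q_Wz)$ is bounded. Apply comparison and (3.1).

(g) If $W$ cuts $U$, then (H3) puts $\rho^W_U$ close to both $[x,z]_U$ and $[z,y]_U$. Hence $d_U(z,\rho^W_U)\le\langle x|y\rangle_z+O(1)\approx d_U(z,m)$. Conclude as in (f).

(h) Put $m_1=\mu(z,w,x)$, $m_2=\mu(z,w,y)$ and $m_0=\mu(z,m_1,m_2)$. In each $\mathcal CU$, the points $m_1$ and $m_2$ are close to $[z,w]_U$, and $m_0$ is close to whichever is nearer to $z$. By hyperbolicity,
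$$d_U(z,m_0)\approx\min\{\langle x|w\rangle_z,\langle w|y\rangle_z\}\le d_U(z,m)+O(1).$$
So $D_W(z,m_0)\preceq(x|y)^W_z$. For some $i\in\{1,2\}$ we have $d_W(m_0,m_i)=O(1)$, and then (c) gives $D_W(m_0,m_i)\preceq D_W^-(z,w)$. Add the two estimates and use (a). ∎

## 5. Cutting a curve into regular pieces

From now on $t$ ranges over $\{1,2,4,\dots\}$. Since $t\ge1$, additive constants can be absorbed into multiples of $t$.

**Lemma 5.1.** Let $\delta$ be a pseudometric on $\{0,\dots,N\}$ with $\delta(i,i+1)\le K$. For each $t$ there is a partition $0=s_0<\dots<s_{m(t)}=N$ such that, for every $k$, inserting $k$ further points increases $\sum_i\delta(s_{i-1},s_i)$ by at most $kt$. Moreover,
$$\sum_tt\,(m(t)-1)\le2KN .$$

*Proof.* For $\tau>0$, let $\Phi(\tau)$ be the maximum over all partitions of $\sum_{i=1}^m\delta(s_{i-1},s_i)-\tau(m-1)$. Then $0\le\Phi\le KN$. For each $t$, choose a maximiser for $\Phi(t)$. It has the first property. Testing it in $\Phi(t/2)$ gives $\Phi(t/2)-\Phi(t)\ge\frac t2(m(t)-1)$. Sum over $t$. ∎

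**Definition.** A map $\gamma$ from an interval of $\mathbb Z$ or $\mathbb R$ to $X$ is *$(\Lambda,t)$-regular* if the following hold.

**(R1)** $(\gamma(i)|\gamma(k))_{\gamma(j)}\le\Lambda t$ whenever $i\le j\le k$.

**(R2)** If a domain $W$ and two points $x,y$ of the image satisfy $D_W(x,y)\ge\Lambda\,(t+D_W^-(x,y))$, then $e_W\le\Lambda t$ on the whole image.

**Proposition 5.2.** For each $K$ there is $\Lambda$ with the following property. Let $x_0,\dots,x_N\in X$ satisfy $D(x_i,x_{i+1})\le K$. Then there are sets $Z_t\subset\{0,\dots,N\}$ with $\sum_tt|Z_t|\lesssim N$ such that the sequence is $(\Lambda,t)$-regular on every interval of indices disjoint from $Z_t$.

*Proof.* No implied constant below depends on $\Lambda$, which is chosen last. For $t>N$ take $Z_t=\emptyset$. The sequence then has diameter at most $Kt$, so it is regular when $\Lambda$ is large. Now let $t\le N$.

*Construction of $Z_t$.* For each $r\in\{0,\dots,\chi\}$ such that a frame of size $r$ exists, define the pseudometric
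$$\delta_r(x,y)=\sup_{|\alpha|=r}\delta_\alpha(x,y),\qquad\text{where }\delta_\alpha(x,y)=D(q_\alpha x,q_\alpha y).$$
Then $\delta_0=D$ and $\delta_r\preceq D$. Apply Lemma 5.1 to each $\delta_r$ along the sequence.

Let $u,z,v$ occur in this order in one piece of the partition for $\delta_0$. Inserting these three points and using the triangle inequality gives
$$(u|v)_z\le 3t/2.\tag{5.1}$$

Now consider a piece of the partition for $\delta_r$, with endpoints $a,b\in X$. Choose a frame $\alpha_r$ of size $r$ with $\delta_{\alpha_r}(a,b)\ge\delta_r(a,b)-t$. For $u$ before $v$ in this piece,
$$\begin{aligned}\delta_r(u,v)&\le\delta_r(a,b)+2t-\delta_r(a,u)-\delta_r(v,b)\\&\le\delta_{\alpha_r}(a,b)+3t-\delta_{\alpha_r}(a,u)-\delta_{\alpha_r}(v,b)\le\delta_{\alpha_r}(u,v)+3t .\end{aligned}$$
By (4.1), it follows that
$$\kappa_{\alpha_r}(u,v)\lesssim\kappa_\alpha(u,v)+t\qquad\text{for every frame $\alpha$ of size $r$.}\tag{5.2}$$

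Take the common refinement of these partitions. Each of its pieces $I$ satisfies (5.1) and carries frames $\alpha_0=\emptyset,\alpha_1,\dots$ satisfying (5.2). These frames contain at most $\chi^2$ domains in total.

Let $C_1$ be such that Lemma 4.2(g) yields $e_W(z)\le C_1t$ when $(x|y)_z\le3t/2$. Put the endpoints of every piece $I$ in $Z_t$. For each $W\in\bigcup_r\alpha_r$, also put in $Z_t$ the first and last indices of $I$ at which $e_W\le C_1t$, if there are any. Lemma 5.1 and $\sum_{t\le N}t\le2N$ give $\sum_tt|Z_t|\lesssim N$.

*Regularity.* An interval $J$ disjoint from $Z_t$ lies in one piece $I$, so (R1) holds on $J$. To prove (R2), let $x$ precede $y$ in $J$. Put
$$s=t+D_W^-(x,y),\qquad A=D_W(x,y),$$
and assume that $A\ge\Lambda s$.

For $u$ between $x$ and $y$ and $V\sqsubset W$, Lemma 4.2(a) and (5.1) give
$$D_V(x,u)\le D_V(x,y)+2(x|y)^V_u\lesssim s.$$
So $D_W^-\lesssim s$ on the part of the sequence from $x$ to $y$.

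Let $u$ and $v$ be the first points after $x$ with $D_W(x,u)\ge A/3$ and $D_W(x,v)\ge2A/3$. The steps of the sequence are bounded. So for large $\Lambda$, the points $x,u,v,y$ are pairwise at $D_W$-distance at least $A/4$. By Lemma 4.2(b), they are pairwise at $d_W$-distance greater than $E$ when $\Lambda$ is large. Parts (g) and (e) of that lemma now give
$$e_W(u)\le C_1t,\qquad e_W(v)\le C_1t,\qquad\kappa_W(u,v)\lesssim t.$$

We claim that $W\in\bigcup_r\alpha_r$. Suppose not. We show by induction on $r\le\chi+1$ that a frame of size $r$ exists and that $\kappa_{\alpha_r}(u,v)\lesssim t$. The case $r=0$ is trivial.

Assume the statement for $r$. If some $V\in\alpha_r$ were transverse to $W$, then Lemma 4.2(d) would give $A/4\le D_W(u,v)\lesssim s$. This is impossible for large $\Lambda$. So $\alpha=\alpha_r\cup\{W\}$ is a frame of size $r+1$, and
$$\kappa_\alpha(u,v)\le\kappa_{\alpha_r}(u,v)+\kappa_W(u,v)\lesssim t.$$
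By (5.2), the statement holds for $r+1$. After $\chi+1$ steps this contradicts (H1), which proves the claim.

Hence the first and last indices of $I$ with $e_W\le C_1t$ belong to $Z_t$. The interval $J$ contains the index of $u$ and avoids $Z_t$, so it lies between those two indices. By (5.1) and Lemma 4.2(f), $e_W\lesssim t$ on $J$. This gives (R2) for large $\Lambda$. ∎

## 6. From chords to cubes

Write $\lambda Q$ for the concentric dilate of a cube $Q$, and put $Q^*=13^\chi Q$. A *chord* is the intersection of $Q^*$ with a line.

**Proposition 6.1.** Let $f:Q^*\to X$ take finitely many values. Call a chord *regular* if $f$ is $(\Lambda,t)$-regular on it. Suppose that for every $a\in Q^*$, the set
$$\{w\in Q^*:\text{the chord through $a$ and $w$ is not regular}\}$$
has outer measure less than $|Q|/100$. Then $h(Q)\le Ct$, where $C$ depends only on $\Lambda$ and the HHS constants.

*Proof.* We omit $f$ inside $D_W$, $e_W$ and Gromov products. Put $Q_k=13^{\chi-k}Q$, so that $Q^*=Q_0\supset\dots\supset Q_\chi=Q$. Let $M\ge4\Lambda$ be a constant, to be fixed in Step 2.

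Call a domain $W$ of level $k$ *large* if $f(Q_k)$ has $D_W$-diameter greater than $M^kt$. Let $\mathcal W$ be the set of $\sqsubseteq$-minimal large domains. If $W\in\mathcal W$ has level $k$, minimality gives
$$D_W^-\le M^{k-1}t\quad\text{on }Q_{k-1}.\tag{6.1}$$

**Step 1. If $W\in\mathcal W$ has level $k$, then $e_W\lesssim t$ on $Q_k$, with a constant independent of $M$.**

Choose $b,b'\in Q_k$ with $D_W(b,b')>M^kt$, and let $a\in Q_k$. For $w\in Q$ put $w'=2a-w\in Q_{k-1}$. By hypothesis, we can choose $w$ so that the five chords through
$$(a,w),\quad(b,w),\quad(b',w),\quad(b,w'),\quad(b',w')$$
are all regular.

One of $D_W(b,w)$ and $D_W(b',w)$ exceeds $M^kt/2\ge\Lambda(t+M^{k-1}t)$. By (6.1) and (R2), $e_W(w)\le\Lambda t$. Likewise $e_W(w')\le\Lambda t$. The point $a$ lies between $w$ and $w'$ on a regular chord, so (R1) and Lemma 4.2(f) give $e_W(a)\lesssim t$.

**Step 2. For large $M$, the elements of $\mathcal W$ are pairwise orthogonal.**

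Distinct elements are not nested, by minimality. Suppose that $V,W\in\mathcal W$ are transverse, where $W$ has level $k$ and $V$ has level at most $k$. Step 1 and Lemma 4.2(e) give $\kappa_V\lesssim t$ on $Q_k$. Lemma 4.2(d) and (6.1) then give $M^kt\lesssim M^{k-1}t$, with a constant independent of $M$. This is false for large $M$.

By Lemma 4.2(b), a large $M$ also ensures that $\operatorname{diam}\mathcal CW>E$ for all $W\in\mathcal W$. Fix such an $M$. Constants may now depend on it.

**Step 3. If $W\in\mathcal W$ and $a_1,a_2,a_3\in Q$, then one of the three products $(a_j|a_k)^W_{a_i}$, where $\{i,j,k\}=\{1,2,3\}$, is $\lesssim t$.**

In this step all Gromov products are taken in $D_W$. By (6.1) and Lemma 4.2(h), there is $C_2\ge1$ such that
$$\min\{(x|w)_z,(w|y)_z\}\le C_2\big((x|y)_z+t\big)\qquad\text{for }x,y,z,w\in13Q.\tag{6.2}$$
Let $s_i(w)=2a_i-w$ be the reflection in the point $a_i$. By (R1) and Lemma 4.2(a), there is $C_3$ such that $(w|s_iw)_{a_i}\le C_3t$ whenever $w$ and $s_iw$ lie on a regular chord. Put $C_4=C_2(C_3+1)$ and $C_5=C_2(C_4+1)$.

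Suppose that all three products $(a_j|a_k)_{a_i}$ exceed $2C_5t$. Define
$$A_i=\{w\in13Q:(w|a_j)_{a_i}\le C_5t\text{ for both }j\ne i\}.$$
These three sets are pairwise disjoint, because
$$(w|a_j)_{a_i}+(w|a_i)_{a_j}=D_W(a_i,a_j)\ge(a_j|a_k)_{a_i}>2C_5t .$$
They also have the following property.

$(*)$ *If $w,s_iw\in13Q$ lie on a regular chord, then one of them belongs to $A_i$.*

Indeed, by (6.2) one of the two points, say $w^*$, satisfies $(w^*|a_j)_{a_i}\le C_4t$. Applying (6.2) again gives $\min\{(w^*|a_k)_{a_i},(a_k|a_j)_{a_i}\}\le C_5t$. The second entry exceeds $2C_5t$, so $w^*\in A_i$.

A composition of three point reflections is a point reflection. Hence $(s_ks_js_i)^2=\mathrm{id}$. Starting at $w\in Q$ and applying $s_i,s_j,s_k,s_i,s_j,s_k$ in turn therefore traces a closed hexagon, which lies in $13Q$.

Each vertex of the hexagon is the image of $w$ under a fixed isometry, and each side passes through one of $a_1,a_2,a_3$. Over the six orderings of $(i,j,k)$ there are at most 36 sides. By hypothesis, we can choose $w\in Q$ so that all of them lie on regular chords.

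Choose $i$ with $w\notin A_i$. By $(*)$, $s_iw\in A_i$. Then $s_iw\notin A_j$, so $s_js_iw\in A_j$. Continuing around the hexagon, we find after six steps that $w\in A_k$. Exchanging $j$ and $k$ gives $w\in A_j$. This contradicts disjointness.

**Step 4. For each $W\in\mathcal W$, the set $f(Q)$ is within $D_W$-distance $O(t)$ of a hierarchy path $\omega_W$ of the kind allowed in a standard box.**

Choose $x,y\in f(Q)$ maximising $D_W(x,y)$. Let $\omega_W$ be a hierarchy path from $g_Wx$ to $g_Wy$. Its projection to $\mathcal CU$ has diameter at most $4E$ unless $U\sqsubseteq W$.

Let $z\in f(Q)$ and $m=\mu(x,y,z)$. Since $xy$ is the longest side of the triangle in $D_W$, the product $(x|y)^W_z$ is the smallest of its three Gromov products. Step 3 and Lemma 4.2(a) give $D_W(z,m)\lesssim t$.

Choose $u\in\omega_W$ with $d_W(u,m)=O(1)$. For $U\sqsubset W$, both $u_U$ and $m_U$ are close to $[x,y]_U$. Lemma 4.2(c) and (6.1) give $D_W(u,m)\lesssim t$. Hence $D_W(z,u)\lesssim t$.

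**Step 5. Assembling the box.**

Write $\mathcal W=\{W_1,\dots,W_l\}$, where $0\le l\le\chi$, and fix $x_0\in f(Q)$. Given $z\in f(Q)$, choose $u_i\in\omega_{W_i}$ with $D_{W_i}(z,u_i)\lesssim t$. Put
$$p=P_{W_1,\dots,W_l}(x_0;u_1,\dots,u_l),\qquad p'=P_{W_1,\dots,W_l}(z;u_1,\dots,u_l).$$
The point $p$ lies in a standard box that does not depend on $z$. It remains to show that $D(z,p)\lesssim t$.

Let $\mathcal O$ be the set of domains orthogonal to every $W_i$. No element of $\mathcal O$ is large, since otherwise it would contain some $W_i$, which would be orthogonal to itself.

We show by induction on level that $D_V(p,p')\lesssim t$ for every domain $V$. If $V\in\mathcal O$, then every domain nested in $V$ is in $\mathcal O$, so $D_V(p,p')\preceq D_V(x_0,z)\lesssim t$. If $V\notin\mathcal O$, then $d_V(p,p')=O(1)$, and we apply Lemma 4.2(b) and the inductive hypothesis. Taking $V=S$ gives $D(p,p')\lesssim t$.

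Finally, expand $D(z,p)$ by the distance formula with a large threshold.

- The domains nested in $W_i$ contribute $\preceq D_{W_i}(z,u_i)$.
- The domains cut by $W_i$ contribute $\preceq e_{W_i}(z)$.
- The domains in $\mathcal O$ contribute $\preceq D(p',p)$.

Each of these is $\lesssim t$, by Step 4, Step 1 and the preceding paragraph respectively. Since $d\asymp D$, we obtain $h(Q)\lesssim t$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

Translate $B$ so that it is centred at the origin. Extend $f$ to $\mathbb R^n$ by precomposing with the nearest-point projection to $B$, followed by a Borel rounding to a finite 1-net of $B$. The new map is Borel and uniformly quasi-Lipschitz, and it takes finitely many values. The numbers $h(Q)$ for $Q\subset B$ change by $O(1)$, so it suffices to treat the new map.

**A measure that counts the cuts.** Choose an integer $N\lesssim R$ such that the ball of radius $N$ about the origin contains $2Q^*$ for every subcube $Q\subset B$. For $\zeta\in\mathbb S^{n-1}$ and $y\in\zeta^\perp$ with $|y|\le N$, apply Proposition 5.2 to the sequence
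$$f(y+j\zeta),\qquad -N\le j\le N.$$
Call $y+j\zeta$ a *$t$-cut* of this line if $j\in Z_t$. Only finitely many sequences occur, and we let $Z_t$ depend only on the sequence, so these choices are measurable. Define
$$\nu_t(A)=\int_{\mathbb S^{n-1}}\int_{y\in\zeta^\perp,\ |y|\le N}\#\{\text{$t$-cuts of the line $(\zeta,y)$ in }A\}\,dy\,d\zeta .$$
Here $d\zeta$ is the uniform probability measure, and $dy$ is a unit point mass when $n=1$. Proposition 5.2 gives
$$\sum_tt\,\nu_t(\mathbb R^n)\lesssim R^n.\tag{7.1}$$

**Claim.** There are uniform $C_*,c_*>0$ such that $h(Q)>C_*t$ implies $\nu_t(2Q^*)\ge c_*t^{n-1}$.

A point is a standard box, so $h(Q)\lesssim\ell(Q)+1$. Taking $C_*$ large, we may therefore assume that $t\le\ell(Q)$.

Let $\sigma$ be a chord of $Q^*$ with direction $\zeta$, and let $y+\mathbb R\zeta$ be a parallel line within distance $t$. The map $u\mapsto y+\lfloor u\cdot\zeta\rfloor\zeta$ is monotone on $\sigma$ and moves points by at most $2t$. Its image is a set of consecutive sample points in $2Q^*$.

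Suppose that none of these sample points is a $t$-cut. Then $f$ is $(\Lambda,t)$-regular on them, and it follows that $f$ is $(\Lambda',t)$-regular on $\sigma$ for a uniform $\Lambda'$. Indeed, moving points by $2t$ changes $D$, $D_W$ and $D_W^-$ by at most $c't$, for a uniform $c'$. This transfers (R1). If $\Lambda'\ge c'+(1+c')\Lambda$, it also transfers the hypothesis of (R2) from $\sigma$ to the sample points. The conclusion of (R2) transfers back by Lemma 4.2(f) with $x=y$, after increasing $\Lambda'$.

Thus, if $\sigma$ is not $(\Lambda',t)$-regular, every parallel line within distance $t$ has a $t$-cut in $2Q^*$. These lines have $y$-measure comparable to $t^{n-1}$.

Fix $a\in Q^*$. By Markov's inequality, the directions of irregular chords through $a$ have outer measure $\lesssim\nu_t(2Q^*)/t^{n-1}$. In polar coordinates about $a$, the union of these chords has outer measure $\lesssim|Q|\,\nu_t(2Q^*)/t^{n-1}$. If $\nu_t(2Q^*)<c_*t^{n-1}$ with $c_*$ small, this is less than $|Q|/100$ for every $a$. Proposition 6.1 then gives $h(Q)\le C_*t$, which proves the claim.

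**Proof of Theorem 1.** If cubes $Q$ have equal sides and disjoint interiors, then the cubes $2Q^*$ have bounded overlap. The claim therefore gives $t^{n-1}\mathcal N(C_*t)\lesssim\nu_t(\mathbb R^n)$. Since $\mathcal N$ is nonincreasing, (7.1) yields
$$\int_{C_*}^\infty r^{n-1}\mathcal N(r)\,dr\lesssim\sum_tt^n\mathcal N(C_*t)\lesssim R^n.\qquad∎$$

**Proof of Corollary 2.** Put $\ell_j=2^{-j}R$. Generation $j$ contains at most $\mathcal N(\varepsilon\ell_j)$ cubes that are $\varepsilon$-bad. Let $C$ be the constant of Theorem 1. Summing over those $j$ with $\varepsilon\ell_j\ge2C$,
$$\sum_j\ell_j^n\,\mathcal N(\varepsilon\ell_j)\lesssim\varepsilon^{-n}\sum_j\int_{\varepsilon\ell_j/2}^{\varepsilon\ell_j}r^{n-1}\mathcal N(r)\,dr\lesssim\varepsilon^{-n}R^n .$$
This is (1).

By (1), only $O(1/(\theta\varepsilon^n))$ of these generations have a bad proportion greater than $\theta$. At least $\log_2(R/R_0)-\log_2(2C/\varepsilon)$ generations have side at least $\max\{R_0,2C/\varepsilon\}$. Since $\log_2(2C/\varepsilon)\lesssim\varepsilon^{-n}$, part (2) follows. ∎

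## 8. Proof of Theorem 3

Let $\tau:Y\to X$ be the given map from the 3-regular metric tree. We construct 1-Lipschitz maps to $Y$ and compose them with $\tau$.

The projection of a standard box to $\mathcal CS$ lies uniformly close to a geodesic. Indeed, either its only domain is $S$, or its projection is bounded. So if three points lie within $s$ of a standard box, one of their three Gromov products in $\mathcal CS$ is $O(s+1)$. For the images of the tips of a tripod in $Y$ with legs of length $r$, the Morse lemma shows that all three products are $\asymp r$. Hence there is $A\ge1$ such that:

$(\dagger)$ *If $f(Q)$ contains the images of the three tips of a tripod with legs of length $r\ge A$, then $h(Q)\ge2r/A$.*

**Part (1).** Let $J=\lfloor c/(\theta\varepsilon^n)\rfloor$. For $0\le j\le J$, put $\ell_j=2^{-j}R$ and $r_j=A\varepsilon\ell_j\ge A$.

For $j=0,\dots,J$ in turn, we select $\lfloor\theta2^{jn}\rfloor+1$ cubes of generation $j$, and three open balls of radius $r_j$ centred in each selected cube. Every new centre is chosen outside the doubles of all earlier balls. Since the radii do not increase, all the balls are disjoint.

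We check that this is possible when $c$ is small. The doubles of all the balls have total volume at most
$$\sum_{j=0}^J3(\theta2^{jn}+1)(4A\varepsilon\ell_j)^n\le3(4A)^n(c+3\varepsilon^n)R^n<R^n/4 .$$
So at stage $j$, more than half of the cubes are less than half covered by doubled balls from earlier generations. Since $\theta\le\frac12$, we can select among these cubes. At most $3^{n+1}$ doubled balls of generation $j$ meet a given cube, and for small $c$ they cover less than half of it. There is therefore always room for the next centre.

Fix three rays in $Y$ that meet only at a common initial vertex, and assign them to the three balls of each selected cube. On a ball with centre $b$ and radius $r_j$, send $x$ to the point at distance $r_j-|x-b|$ along the assigned ray. Send all other points to the initial vertex. This map is 1-Lipschitz. By $(\dagger)$, every selected cube has $h(Q)\ge2\varepsilon\ell(Q)$.

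**Part (2).** Let $J=\lfloor c/\varepsilon\rfloor$ and $\eta=8A\varepsilon$. For $0\le j\le J$, put $\ell_j=2^{-j}R/4$, so that $\eta\ell_j\ge A$.

Start with a constant path $[0,\infty)\to Y$. At stage $j$, insert a unit-speed loop at each time in $\{0,\ell_j,2\ell_j,\dots\}$. The loop goes to a nearest vertex, traverses a tripod with legs $\eta\ell_j$, and returns. It takes time at most $7\eta\ell_j$. Let $\gamma$ be the 1-Lipschitz path obtained after stage $J$.

Stage $j$ stretches each interval of length at least $\ell_j$ by a factor of at most $1+14\eta$. For small $c$ we have $(1+14\eta)^{J+1}\le2$. So in $\gamma$, consecutive loops from stage $j$ begin at most $2\ell_j$ apart. Hence the image of every interval of length at least $4\ell_j$ contains a tripod with legs $\eta\ell_j$.

Define $f(x_1,\dots,x_n)=\tau(\gamma(x_1))$. Given a subcube $Q$ with $R_0\le\ell(Q)\le R$, choose $j$ with $4\ell_j\le\ell(Q)<8\ell_j$. Then $(\dagger)$ gives $h(Q)\ge16\varepsilon\ell_j>\varepsilon\ell(Q)$. ∎
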